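\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{\mathrm{B}}
\newcommand{\av}{\mathrm{A}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}

\title[Fluctuations without covering lemmas]{Fluctuations of Ergodic Averages\\ without Covering Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28D05, 28D15}

\begin{abstract}
Let a group of polynomial growth act on a probability space, preserving the measure. Moriakov, extending a theorem of Kalikow and Weiss for $\Z^d$, proved that the probability of $N$ fluctuations of the ball averages of a nonnegative function across a given interval decays exponentially in $N$, uniformly over all actions and functions. We give a short proof that uses no covering lemma. It consists in taking a finite set that is extremal for an exponential moment inequality and removing a single ball from it.
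\end{abstract}

\maketitle

\section{Introduction}

Fix real numbers $\alpha<\beta$. A real sequence $(a_k)_{k\ge1}$ \textbf{fluctuates at least $N$ times} across $(\alpha,\beta)$ if one can find $k_0<k_1<\dots<k_N$ with $a_{k_j}>\beta$ for even $j$ and $a_{k_j}<\alpha$ for odd $j$. We write $\calF^N_{(\alpha,\beta)}$ for the set of such sequences.

Let $\Gamma$ be a group with a fixed finite generating set, and let $\bl(k)$ be the set of its elements of word length at most $k$. When $\Gamma$ acts on a set $X$, the ergodic averages of a function $f$ on $X$ are
\[
\av_k f(x):=\frac1{|\bl(k)|}\sum_{g\in\bl(k)}f(g\cdot x).
\]
We give a new proof of the following result. It is due to Kalikow and Weiss \cite{KW99} for cubes in $\Z^d$ and to Moriakov \cite{Mor16a} in general.

\begin{thmn}
Suppose that $\Gamma$ has polynomial growth and $0\le\alpha<\beta$. There exist $c_1>0$ and $c_2\in(0,1)$, determined by $\Gamma$ (with its generating set), $\alpha$ and $\beta$, such that
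\[
\mu\bigl(\{x:(\av_kf(x))_{k\ge1}\in\calF^N_{(\alpha,\beta)}\}\bigr)<c_1c_2^N\qquad(N\ge1)
\]
whenever $\Gamma$ acts on a probability space $(X,\mathcal B,\mu)$ preserving $\mu$ and $f\colon X\to[0,\infty)$ is measurable.
\end{thmn}

The proofs in \cite{KW99,Mor16a} rest on an effective Vitali covering theorem, which is applied repeatedly to build larger and larger disjoint families of balls. Covering arguments of this kind also underlie the upcrossing theorems of \cite{Hoc09,Mor16b} and Gabor's estimate for bounded functions on amenable groups \cite{Gab21}. Hong and Liu \cite{HL21} obtain exponential decay for bounded functions by another route, through jump inequalities, martingales and Calder\'on--Zygmund theory.

The proof below selects no family of balls and has no iteration. We bound an exponential moment of the number of fluctuations inside a finite set $U\subset\Gamma$ in two ways at once: by the size of $U$, and by the mass of the function on $U$. Take a set for which one of the two bounds is worst, and cut out of it the largest ball whose average is below $\alpha$ (for the first bound) or above $\beta$ (for the second). On that ball the \emph{other} bound is better by a fixed proportion of its volume, and this gain pays for the fluctuations destroyed by the cut.

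Several ingredients are borrowed. As in \cite{Mor16a}, we use the volume asymptotics of balls, which is our only external input, together with Calder\'on's transference \cite{Cal68} and the fact that fluctuations force radii to grow. Lemmas \ref{l.vol}--\ref{l.transfer} are variants of lemmas in that paper, and we prove them in full. Playing size against mass is the mechanism of Dubins' inequality for nonnegative martingales \cite{Dub62}, and the use of two counters, according to the last crossing, recalls Bishop's upcrossing argument \cite{Bis66}. Taking the largest ball is the first move of Vitali's selection, and estimating a best constant in terms of itself is familiar from proofs of the John--Nirenberg inequality. To our knowledge, Theorem \ref{t.key} and its proof are new.

Sections \ref{ss.growth} and \ref{ss.averages} contain the three lemmas, and Section \ref{ss.key} contains the extremal argument. The main theorem is deduced in Section \ref{s.main}.

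\section{Preliminaries}

\subsection{Groups of Polynomial Growth}\label{ss.growth}

Let $\|g\|$ be the word length of $g\in\Gamma$ in the generators and their inverses, and put $d(g,h):=\|gh^{-1}\|$. A \textbf{ball} is a set
\[
\bl(h,r):=\{g:d(g,h)\le r\}=\bl(r)h
\]
with a specified center $h\in\Gamma$ and integer radius $r\ge1$. It has $v(r):=|\bl(r)|$ elements. From now on $\Gamma$ has \textbf{polynomial growth}, that is, $v$ is bounded above by a polynomial. By the theorems of Gromov \cite{Gro81} and Pansu \cite{Pan83} (see also \cite{Bre14}), there is an integer $\kappa\ge0$ such that
\begin{equation}\label{eq.pansu}
\lim_{r\to\infty}v(r)/r^{\kappa}\quad\text{exists and lies in }(0,\infty).
\end{equation}
In particular, for every integer $q\ge1$,
\[
C_q:=\sup_{r\ge1}v(qr)/v(r)<\infty .
\]

\begin{lemma}\label{l.vol}
For every $\varepsilon>0$ there is an integer $q\ge3$ such that
\[
v(R+2s)-v(R-2s)\le\varepsilon\,v(R)\qquad\text{for all integers }R\ge1,\ \text{where }s=\lfloor R/q\rfloor .
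\]
\end{lemma}

\begin{proof}
If $R<q$, the left side is zero. If $R\ge q$, then $R\pm2s\ge q-2$ and $|2s/R|\le2/q$. So \eqref{eq.pansu} shows that $v(R\pm2s)/v(R)\to1$ as $q\to\infty$, uniformly in $R\ge q$.
\end{proof}

\subsection{Averages on the Group and a Transference Principle}\label{ss.averages}

For the rest of Section 2, let $\Gamma$ be infinite and $0<\alpha<\beta$. Put $\delta:=(\beta-\alpha)/(\beta+\alpha)$, take $q$ from Lemma \ref{l.vol} with $\varepsilon=\delta/2$, and choose an integer $p\ge1$ with $(\beta/\alpha)^p\ge C_q$. Define
\begin{equation}\label{eq.const}
\tau:=\frac{\delta}{4C_3},\qquad \rho:=(1+\tau)^{1/(2p+1)}>1 .
\end{equation}
These constants depend only on $\Gamma$ and $\beta/\alpha$.

Let $\varphi\colon\Gamma\to[0,\infty)$ be any function. A ball has \textbf{sign $+$} if the average of $\varphi$ over it is greater than $\beta$, and \textbf{sign $-$} if this average is less than $\alpha$. Other balls have no sign. We measure a finite set $U\subset\Gamma$ in two ways:
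\[
\omega_-(U):=|U|,\qquad \omega_+(U):=\frac2{\alpha+\beta}\sum_{g\in U}\varphi(g).
\]
A ball $B$ of sign $+$ has $\omega_+(B)>(1+\delta)|B|$, and one of sign $-$ has $\omega_+(B)<(1-\delta)|B|$. Thus
\begin{equation}\label{eq.gain}
\omega_\sigma(B)-\omega_{-\sigma}(B)>\delta|B|\qquad\text{for every ball $B$ of sign $\sigma$.}
\end{equation}

A \textbf{chain} of length $n$ at $g$ is a sequence of balls $\bl(g,r_1),\dots,\bl(g,r_n)$ with $r_1<\dots<r_n$ and with alternating signs. The sign of the chain is the sign of its last ball.

\begin{lemma}\label{l.radii}
The radii of a chain satisfy $r_{i+2p}>q\,r_i$ whenever $1\le i\le n-2p$.
\end{lemma}

\begin{proof}
If the $j$-th ball has sign $+$ and $j<n$, then, since $\varphi\ge0$,
\[
\beta\,v(r_j)<\sum_{\bl(g,r_j)}\varphi\le\sum_{\bl(g,r_{j+1})}\varphi<\alpha\,v(r_{j+1}).
\]
One of any two consecutive balls has sign $+$, so $v(r_{j+2})>(\beta/\alpha)v(r_j)$ for all $j\le n-2$. Hence $v(r_{i+2p})>(\beta/\alpha)^pv(r_i)\ge v(qr_i)$, and $v$ is nondecreasing.
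\end{proof}

The next lemma carries inequalities from the group to an action.

\begin{lemma}[Transference principle]\label{l.transfer}
Let $\Gamma$ act on a probability space $(X,\mathcal B,\mu)$ preserving $\mu$. Let $F,G\ge0$ be measurable, and suppose that for some integer $m\ge1$
\[
\sum_{h\in\bl(L)}F(h\cdot x)\le\sum_{h\in\bl(L+m)}G(h\cdot x)\qquad(x\in X,\ L\ge1).
\]
Then $\int F\,d\mu\le\int G\,d\mu$.
\end{lemma}

\begin{proof}
Integration gives $v(L)\int F\,d\mu\le v(L+m)\int G\,d\mu$, and $v(L+m)/v(L)\to1$ as $L\to\infty$ by \eqref{eq.pansu}.
\end{proof}

\subsection{An Exponential Moment Inequality}\label{ss.key}

Let $U\subset\Gamma$ be finite. Since $\Gamma$ is infinite, $U$ contains only finitely many balls. For a sign $\sigma$, let $n^\sigma_U(g)$ be the greatest length of a chain at $g$ that has sign $\sigma$ and whose balls lie in $U$, or $0$ if there is no such chain. Put
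\[
w^\sigma_U(g):=\rho^{\,n^\sigma_U(g)}-1,\qquad \Phi_\sigma(U):=\sum_{g\in\Gamma}w^\sigma_U(g).
\]
The function $w^\sigma_U$ is nonnegative and vanishes outside $U$.

\begin{thm}\label{t.key}
For every finite $\Omega\subset\Gamma$ and both signs $\sigma$ we have $\Phi_\sigma(\Omega)\le\omega_\sigma(\Omega)$.
\end{thm}

\begin{proof}
Consider the pairs $(U,\sigma)$ with $U\subseteq\Omega$ and $\Phi_\sigma(U)>0$. We may assume that there is at least one. For each of them $U$ contains a ball of sign $\sigma$, so $\omega_\sigma(U)>0$ by \eqref{eq.gain}. Fix a pair that maximizes
\[
K:=\Phi_\sigma(U)/\omega_\sigma(U).
\]
Then $\Phi_\pm(V)\le K\omega_\pm(V)$ for all $V\subseteq\Omega$, and it suffices to show that $K\le1$.

Let $B=\bl(y,R)$ have the largest radius among the balls of sign $\sigma$ contained in $U$. With $s:=\lfloor R/q\rfloor$, put
\[
S:=U\cap\bigl(\bl(y,R+2s)\setminus\bl(y,R-2s)\bigr),\qquad W:=U\cap\bl(y,3R).
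\]
Then $|S|\le\frac\delta2|B|$ by the choice of $q$, and $\tau|W|\le\frac\delta4|B|$ by the choice of $\tau$. We claim that, at every point of $\Gamma$,
\begin{equation}\label{eq.cut}
w^\sigma_U\le w^\sigma_{U\setminus B}+w^{-\sigma}_B+w^-_S+\tau\,w^-_W+\tau\,\mathbf 1_W .
\end{equation}

Let $g$ be a point with $n:=n^\sigma_U(g)\ge1$, and let $B_1,\dots,B_n$ be a chain at $g$ of sign $\sigma$ in $U$. If $B_n$ misses $B$, the chain lies in $U\setminus B$ and the first term on the right of \eqref{eq.cut} suffices. So let $B_n$ meet $B$. Its radius is at most $R$ by the choice of $B$, hence $g\in B_n\subseteq W$. For $\ell:=\max(n-2p-1,0)$, the definition of $\rho$ gives
\begin{equation}\label{eq.drop}
w^\sigma_U(g)\le(1+\tau)\rho^\ell-1=(\rho^\ell-1)+\tau(\rho^\ell-1)+\tau .
\end{equation}
This proves \eqref{eq.cut} if $\ell=0$. If $\ell\ge1$, then $B_{\ell+1}=B_{n-2p}$ has radius at most $s$ by Lemma \ref{l.radii}. If this ball meets both $B$ and its complement, it lies in $S$, because its diameter is at most $2s$. So $B_{\ell+1}$ lies in one of the sets $U\setminus B$, $B$, $S$, and it also lies in $W$. The chains $B_1,\dots,B_\ell$ and $B_1,\dots,B_{\ell+1}$ have opposite signs, so every finite set $V\supseteq B_{\ell+1}$ satisfies $w^\pm_V(g)\ge\rho^\ell-1$ for both signs. Thus \eqref{eq.drop} implies \eqref{eq.cut} in this case too.

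Now sum \eqref{eq.cut} over $\Gamma$ and use the maximality of $K$:
\[
K\omega_\sigma(U)\le K\omega_\sigma(U\setminus B)+K\omega_{-\sigma}(B)+K|S|+(K+1)\tau|W| .
\]
Since $\omega_\sigma(U)-\omega_\sigma(U\setminus B)=\omega_\sigma(B)$, it follows from \eqref{eq.gain} that
\[
K\delta|B|\le K\bigl(\omega_\sigma(B)-\omega_{-\sigma}(B)\bigr)\le K\frac\delta2|B|+(K+1)\frac\delta4|B| .
\]
Therefore $4K\le3K+1$, that is, $K\le1$.
\end{proof}

\section{Fluctuations of Averages of Nonnegative Functions}\label{s.main}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{t.main}
Suppose that $\Gamma$ has polynomial growth and $0\le\alpha<\beta$. There exist $c_1>0$ and $c_2\in(0,1)$, determined by $\Gamma$ (with its generating set), $\alpha$ and $\beta$, with the following property. If $\Gamma$ acts on a probability space $(X,\mathcal B,\mu)$ preserving $\mu$ and $f\colon X\to[0,\infty)$ is measurable, then the sets
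\[
E_N:=\{x:(\av_kf(x))_{k\ge1}\in\calF^N_{(\alpha,\beta)}\}
\]
satisfy $\mu(E_N)<c_1c_2^N$ for all $N\ge1$.
\end{thm}

Before giving the proof we note that, as in \cite{Mor16a}, the estimate implies the pointwise ergodic theorem for ball averages (for which see also \cite{Bre14}).

\begin{cor}
For every $f\in\mathrm L^1(X,\mu)$ the averages $\av_kf$ converge almost everywhere to a finite limit.
\end{cor}

\begin{proof}
We may assume that $f\ge0$. By Theorem \ref{t.main}, for almost every $x$ no interval with positive rational endpoints is crossed infinitely often. So $\av_kf(x)$ converges in $[0,\infty]$, and the limit is finite almost everywhere by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $\alpha=0$, every $E_N$ is empty. If $\Gamma$ is finite, the averages are constant from $k=|\Gamma|$ on, so $E_N$ is empty for $N>|\Gamma|$, and $c_1=2^{|\Gamma|+1}$, $c_2=1/2$ will do. Assume therefore that $\alpha>0$ and $\Gamma$ is infinite, and take $\rho$ from \eqref{eq.const}.

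For $m\ge1$, let $M_m(x)$ be the greatest length of a subsequence of $(\av_kf(x))_{k=1}^m$ whose terms are alternately above $\beta$ and below $\alpha$, in either order, and whose last term is below $\alpha$. Put $M_m(x):=0$ if there is none. The functions $M_m$ are measurable and nondecreasing in $m$. If $x\in E_N$, then $M_m(x)\ge N$ for large $m$: take the $N+1$ terms of a fluctuation, and drop the last one if it is above $\beta$.

Fix $x\in X$ and let $\varphi(g):=f(g\cdot x)$. The average of $\varphi$ over $\bl(h,k)=\bl(k)h$ is $\av_kf(h\cdot x)$, and this ball lies in $\bl(L+m)$ when $h\in\bl(L)$ and $k\le m$. Hence $M_m(h\cdot x)\le n^-_{\bl(L+m)}(h)$ for $h\in\bl(L)$, and Theorem \ref{t.key} gives
\[
\sum_{h\in\bl(L)}\bigl(\rho^{M_m(h\cdot x)}-1\bigr)\le\Phi_-(\bl(L+m))\le|\bl(L+m)| .
\]
Lemma \ref{l.transfer} with $F=\rho^{M_m}-1$ and $G=1$ yields $\int\rho^{M_m}\,d\mu\le2$. By Markov's inequality,
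\[
\mu(E_N)\le\lim_{m\to\infty}\mu(\{M_m\ge N\})\le2\rho^{-N}.
\]
The theorem follows with $c_1=3$ and $c_2=1/\rho$.
\end{proof}

\begin{rem}
Let $\Gamma$ be infinite and $\alpha>0$. The same proof can be run with the sign $+$, counting subsequences that end above $\beta$ and taking $G=2f/(\alpha+\beta)$. It gives the additional bound
\[
\mu(E_N)\le\frac{2}{(\alpha+\beta)(\rho^N-1)}\int f\,d\mu\qquad(N\ge1).
\]
\end{rem}

\begin{thebibliography}{Mor16b}

\bibitem[Bis66]{Bis66}
E. Bishop, \emph{An upcrossing inequality with applications}, Michigan Math. J. \textbf{13} (1966), 1--13.

\bibitem[Bre14]{Bre14}
E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8} (2014), 669--732.

\bibitem[Cal68]{Cal68}
A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

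\bibitem[Dub62]{Dub62}
L. E. Dubins, \emph{Rises and upcrossings of nonnegative martingales}, Illinois J. Math. \textbf{6} (1962), 226--241.

\bibitem[Gab21]{Gab21}
U. Gabor, \emph{Fluctuations of ergodic averages for amenable group actions}, Groups Geom. Dyn. \textbf{15} (2021), 1041--1058; arXiv:1902.07912.

\bibitem[Gro81]{Gro81}
M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--78.

\bibitem[HL21]{HL21}
G. Hong and W. Liu, \emph{Quantitative ergodic theorems for actions of groups of polynomial growth}, arXiv:2104.02635.

\bibitem[Hoc09]{Hoc09}
M. Hochman, \emph{Upcrossing inequalities for stationary sequences and applications}, Ann. Probab. \textbf{37} (2009), 2135--2149.

\bibitem[KW99]{KW99}
S. Kalikow and B. Weiss, \emph{Fluctuations of ergodic averages}, Illinois J. Math. \textbf{43} (1999), 480--488.

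\bibitem[Mor16a]{Mor16a}
N. Moriakov, \emph{Fluctuations of ergodic averages for actions of groups of polynomial growth}, arXiv:1608.05033.

\bibitem[Mor16b]{Mor16b}
N. Moriakov, \emph{Hochman's upcrossing theorem for groups of polynomial growth}, arXiv:1612.05334.

\bibitem[Pan83]{Pan83}
P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\end{thebibliography}

\end{document}
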